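\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\sendercd}{\mathsf{Sender}\text{-}\mathsf{CD}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}

\title{The Energy Complexity of Contention Resolution\\ without Collision Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown number $n$ of devices join a multiple-access channel at times chosen by an adversary, and each has one packet to deliver. There is no global clock, and a device pays one unit of energy whenever it transmits or listens. If listeners can detect collisions, then constant throughput is known to be achievable with $O(\log\log^\ast n)$ expected energy. It is achievable with polylogarithmic energy even if each device must leave at its first successful transmission. Without collision detection, the known constant-throughput algorithms bound only the number of transmissions. We determine whether polylogarithmic energy is possible when listening is counted too.
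\begin{description}
\item[A superpolylogarithmic lower bound:] If devices leave when they succeed, then constant throughput against an adaptive adversary requires $2^{\Omega(\log^{1/3} n)}$ energy per device on average. The bound allows messages of any length and uses no jamming.
\item[Logarithmic energy when devices may stay:] If a device may stay briefly after its success, then there is a Las Vegas algorithm with constant throughput in which no device uses more than $O(\log n)$ energy, in expectation and with high probability. A polylogarithmic bound was conjectured by De Marco, Kowalski, and Stachowiak.
\item[A nearly matching lower bound:] Every constant-throughput algorithm without collision detection needs $\Omega(\log n/\log\log n)$ energy, even against an oblivious adversary.
\end{description}
\end{abstract}

\section{Introduction}

Chang and Jiang~\cite{CJ22} studied the energy needed for leader election when listeners cannot tell a collision from an empty round. In their setting all devices start together. One of their motivations is that such protocols are components of algorithms for \emph{contention resolution}, where devices arrive over time and every one of them needs exclusive access to the channel.

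This paper addresses the dynamic problem itself. We ask how much energy it takes to keep the channel busy with useful transmissions when collisions cannot be heard.

\subsection{The Multiple-access Channel Model}

Time is divided into synchronous rounds. In each round a device transmits, listens, or stays idle. The round is \emph{empty}, a \emph{success}, or a \emph{collision} according as zero, one, or at least two devices transmit. We use the $\sendercd$ model of~\cite{CKPWZ19,CJ22}: a non-idle device receives the message if the round is a success, and receives \emph{silence} otherwise. Thus a transmitter learns whether it succeeded, but a listener cannot detect collisions. The literature on contention resolution calls this the model \emph{without collision detection}, and we follow that usage.

Devices are anonymous and have private random bits. They do not know $n$ and have no global clock. A device has \emph{age} $1$ in the round in which it arrives. It holds one packet, which is \emph{delivered} when it is transmitted in a success, and the device may halt only after this has happened. Messages are finite strings and may contain control information.

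An \emph{oblivious} adversary fixes the arrival times in advance. An \emph{adaptive} adversary chooses the arrivals of each round after seeing the execution up to the preceding round. Neither can jam the channel.

\paragraph{Complexity measures.}
A round is \emph{active} if some device has arrived and has not yet halted. The \emph{time} of an execution is its number of active rounds. \emph{Constant throughput} means time $O(n)$ whenever at most $n$ devices arrive. The \emph{energy} of a device is its number of non-idle rounds.

Our lower bounds need only a weak guarantee. Let $g\ge1$ be an integer and let $E$ be a nondecreasing function. An algorithm is \emph{$(g,E)$-efficient} if, for every $n$ and every adversary that injects at most $n$ devices, with probability at least $0.99$ the time is at most $gn$ and the total energy of all devices is at most $nE(n)$. Bounds that hold in expectation or with high probability imply this after a change of constants. So the definition covers both Las Vegas and Monte Carlo algorithms.

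\subsection{Prior Work}

For static leader election in polynomial time, Chang, Kopelowitz, Pettie, Wang, and Zhan~\cite{CKPWZ19} showed that the Monte Carlo energy complexity is $\Theta(\log\log^\ast n)$ if listeners detect collisions and $\Theta(\log^\ast n)$ otherwise. For Las Vegas algorithms, Chang and Jiang~\cite{CJ22} obtained $O(\log\log\log n)$ energy in $\sendercd$, and a tight $\Omega(\log\log n)$ bound when transmitters get no feedback.

For dynamic arrivals with collision detection, Bender, Kopelowitz, Pettie, and Young~\cite{BKPY16} achieved constant throughput with $O(\log\log^\ast n)$ expected energy, using control messages of $O(\log n)$ bits. Bender, Fineman, Gilbert, Kuszmaul, and Young~\cite{BFGKY24} achieved polylogarithmic energy against an adaptive adversary without control messages.

Without collision detection, De Marco and Stachowiak~\cite{DS17} obtained linear latency by electing a leader. De Marco, Kowalski, and Stachowiak~\cite{DKS22} did so with $O(\log n)$ transmissions per device. As recorded in~\cite[Section~1]{BFGKY24}, these authors conjectured that a polylogarithmic bound can be achieved with listening included. Bender, Kopelowitz, Kuszmaul, and Pettie~\cite{BKKP20} showed that constant throughput is possible with no leader and no control messages. Their devices transmit $O(\log^2 n)$ times on average, but they monitor the channel continuously. Listening cost has also been studied for restricted arrival patterns~\cite{Semi}.

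Lower bounds on throughput without collision detection are known for algorithms that do not react to the channel~\cite{DS17}, and for channels that the adversary can jam~\cite{BKKP20,CJZ21}. Neither assumption is made here.

\subsection{Leaving and Staying}

These papers follow two conventions. In~\cite{BKKP20,BFGKY24}, as in classical exponential backoff, every transmission carries the packet and a device halts at its first successful transmission. We call such algorithms \emph{exit-on-success}, and we still allow them to attach arbitrary control information to the packet. In~\cite{DS17,DKS22}, as in leader election, a device may stay after a success and help the others.

Constant throughput is possible under both conventions. With collision detection, so is polylogarithmic energy. Our results show that without collision detection the two conventions have very different energy complexities.

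\subsection{New Results}

\paragraph{A superpolylogarithmic lower bound.}
Our main result is that the energy guarantee of~\cite{BFGKY24} cannot be achieved without collision detection, even on a channel that is never jammed.

\begin{theorem}[Lower bound for exit-on-success algorithms]\label{thm:exit}
Let $g$ be a constant. If an exit-on-success algorithm in $\sendercd$ is $(g,E)$-efficient against adaptive adversaries, then $E(n)=2^{\Omega(\log^{1/3}n)}$.
\end{theorem}

The adversary in the proof sees only whether each past round was empty, a success, or a collision. It is weaker than the adversary of~\cite{BFGKY24}, which sees the internal states of the devices. It is stronger than that of~\cite{BKKP20}, which sees only the successes.

\paragraph{Logarithmic energy when devices may stay.}
The next theorem gives the guarantee conjectured by De Marco, Kowalski, and Stachowiak, with a single logarithm. Its control messages have $O(\log n)$ bits, as in~\cite{BKPY16}, whereas those of~\cite{DKS22} have constant length.

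\begin{theorem}[Constant throughput with logarithmic energy]\label{thm:alg}
There is a Las Vegas algorithm in $\sendercd$ with the following guarantee against every adaptive adversary that injects at most $n\ge2$ devices. The time is $O(n)$ and the maximum energy of a device is $O(\log n)$, both in expectation and with probability $1-1/\poly(n)$.
\end{theorem}

In this algorithm a device never sleeps after its delivery. Hence it halts within $O(\log n)$ further rounds with high probability.

\paragraph{A nearly matching lower bound.}
The energy in Theorem~\ref{thm:alg} is optimal up to a factor of $O(\log\log n)$. In particular, the iterated-logarithm bounds of the static problem survive dynamic arrivals with collision detection, but not without it.

\begin{theorem}[Lower bound for all algorithms]\label{thm:all}
Let $g$ be a constant. If an algorithm in $\sendercd$ is $(g,E)$-efficient against oblivious adversaries, then $E(n)=\Omega(\log n/\log\log n)$.
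\end{theorem}

Both lower bounds hold for every sufficiently large $n$. They remain true if the devices are told $n$ as an upper bound on their number. Table~\ref{tab:results} compares the results with earlier work. We do not know the optimal energy of exit-on-success algorithms, or whether Theorem~\ref{thm:exit} holds against weaker adversaries.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\bf Collision detection & \bf Algorithms & \bf Energy & \bf Reference\\ \hline
yes & general & $O(\log\log^\ast n)$ & \cite{BKPY16}\\
yes & exit-on-success & $\log^{O(1)}n$ & \cite{BFGKY24}\\ \hline
no & exit-on-success & $O(\log^2n)$, listening not counted & \cite{BKKP20}\\
no & general & $O(\log n)$, listening not counted & \cite{DKS22}\\ \hline
no & exit-on-success & $2^{\Omega(\log^{1/3}n)}$ & Theorem~\ref{thm:exit}\\
no & general & $O(\log n)$ & Theorem~\ref{thm:alg}\\
no & general & $\Omega(\log n/\log\log n)$ & Theorem~\ref{thm:all}\\ \hline
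\end{tabular}
\caption{Energy per device for contention resolution with constant throughput.}
\label{tab:results}
\end{table}

\subsection{Technical Overview}

\paragraph{The lower bounds.}
As in~\cite{CJ22}, we study the \emph{silent schedule} of a device, which is what it does while it hears only silence. Heavy traffic can force devices to follow their silent schedules for a long time. Each device must then wake up at many different time scales, and a checkpoint argument in the style of~\cite{CKPWZ19} gives Theorem~\ref{thm:all}.

For Theorem~\ref{thm:exit}, let $s$ be the typical number of transmissions in the first $\sqrt n$ rounds of a silent schedule. We show that $s$ can be neither large nor small. A tension of this kind also underlies the lower bounds in~\cite{DS17,CJZ21}. The new difficulty is that the devices react to the channel and the adversary has no noise of its own.

If $s$ is a large multiple of $\log E$, then a thin stream of arrivals makes almost every round a collision. The occasional success is heard by few devices, and the adversary can replace their transmissions with those of new arrivals. The danger is that one success starts a long chain of successes which keeps all newcomers quiet. Since successful devices leave, each link of the chain must isolate a new device. We show that the channel carries too little information to do this reliably.

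If $s=O(\log E)$, then in light traffic some device collides at every one of its transmissions and is left alone, asleep. This device might be rescued by hearing the later success of a device it collided with. We therefore look for collisions with \emph{twins}: two devices that collide with each other at all their predictable transmissions, and then leave at unpredictable times. The whole configuration has probability $E^{-O(s^2)}$. It occurs somewhere unless $\log^3E=\Omega(\log n)$.

\paragraph{The algorithm.}
Devices run exponential backoff and listen briefly before each attempt. A successful device takes over the channel and starts a \emph{session}. Every device that hears the session is served in it, and the served devices share the work of running it.

Exponential backoff alone fails in two ways: old devices can clog the channel, and stragglers can stay for too long. Sessions remove both problems. When old devices clog the channel, a success is rare, but the session it starts is proportionally long. When many devices are served, the session is long enough for every straggler of comparable age to hear it.

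\subsection{Organization}

Section~\ref{sec:silent} proves Theorem~\ref{thm:all} and Section~\ref{sec:exit} proves Theorem~\ref{thm:exit}. Section~\ref{sec:session} describes sessions, and Section~\ref{sec:alg} uses them to prove Theorem~\ref{thm:alg}.

\section{An Energy Lower Bound for All Algorithms}\label{sec:silent}

In this section and the next, $\A$ is a $(g,E)$-efficient algorithm, $n$ is sufficiently large, and $T=\lfloor\sqrt n\rfloor$. Hidden constants depend only on $g$. Our adversaries inject a random number of devices. If this number is at most $m$ with probability $1-\xi$, then the guarantee for $m$ devices holds with probability at least $0.99-\xi$, as we may stop the adversary after $m$ arrivals.

The \emph{tape} of a device is its sequence of random bits. The tape determines the \emph{silent schedule}, the sequence of actions at ages $1,2,\ldots$ when all feedback is silence. Let $\tau_1<\tau_2<\cdots$ be the ages at which this schedule transmits, with $\tau_i=\infty$ if there is no $i$th transmission. Let $Y$ be its number of non-idle ages in $[T]$. Running $\A$ on one device gives
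\begin{equation}\label{eq:first}
\Pr[\tau_1\le g]\ge0.99 .
\end{equation}

\begin{lemma}[Blocking the channel]\label{lem:block}
There is a number $R\in[\ln^2n,\ln^{2g+2}n]$ with the following property. Let $L\in[T]$, and inject an independent $\mathrm{Poisson}(R)$ number of devices in each of the rounds $1,\ldots,2L$. With probability at least $0.96$, none of these rounds is a success, the time is at most $4gRL$, and the total energy is at most $4RL\cdot E(n)$.
\end{lemma}
\begin{proof}
Let $P_i=\Pr[\tau_1\le i]$. Choose $R$ among the values $\ln^{2j}n$, $j\in[g+1]$, so that no $RP_i$ lies in $[1/(100g),\,3\ln n]$. This is possible because each $i\le g$ excludes at most one value, and by~\eqref{eq:first} no larger $i$ excludes any.

For $i\le2L$, the number of devices whose first scheduled transmission is in round $i$ is Poisson with mean $RP_i$. The rounds with $RP_i<1/(100g)$ form an initial segment of length less than $g$. With probability at least $0.99$, no transmission is scheduled in this segment. In every later round the mean exceeds $3\ln n$, so with probability $1-o(1)$ each of them has at least two scheduled transmissions. If both events hold, then by induction on the rounds all devices follow their silent schedules and there is no success.

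With probability $1-o(1)$, at most $\lfloor4RL\rfloor\le n$ devices arrive. The bounds on time and energy now follow from efficiency.
\end{proof}

\begin{lemma}[Silent schedules are sparse]\label{lem:sparse}
$\Pr[Y>100E(n)]\le0.05$.
\end{lemma}
\begin{proof}
Suppose not, and take $L=T$ in Lemma~\ref{lem:block}. With probability $1-o(1)$, at least $0.04RT$ devices with $Y>100E(n)$ arrive in the first $T$ rounds. If there is no success in the first $2T$ rounds, these devices spend more than $4RT\cdot E(n)$ energy, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $b=\lceil4gR\rceil$. For $L\in[T]$, let $\pi_L$ be the probability that the silent schedule is idle at all ages in $(L,bL]$. Suppose a device with such a schedule arrives in the first $L$ rounds of the experiment in Lemma~\ref{lem:block}. If the first $2L$ rounds contain no success, then it stays for more than $bL\ge4gRL$ rounds. So with probability at least $0.96$ no such device arrives. This means $e^{-\pi_LRL}\ge0.96$, and hence $\pi_L\le1/R$.

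Let $k=\lfloor\log_bT\rfloor=\Omega(\log n/\log\log n)$. A union bound over $L=1,b,\ldots,b^{k-1}$ gives $\Pr[Y\ge k]\ge1-k/R>0.05$. By Lemma~\ref{lem:sparse}, $100E(n)\ge k$.
\end{proof}

\section{A Superpolylogarithmic Lower Bound for Devices That Leave}\label{sec:exit}

Now assume that $\A$ is exit-on-success and is efficient against adaptive adversaries. Set
\[
F=\max\{100E(n),\ln n\},\qquad \epsilon=\frac1{100g},\qquad \lambda=20\ln F,\qquad s=\lceil4\lambda/\epsilon\rceil .
\]
We will prove $\log F=\Omega(\log^{1/3}n)$, which implies Theorem~\ref{thm:exit}. We may assume $F\le2^{\sqrt{\log n}}$. Note that $s=O(\log F)$ and $s\le F$.

A tape with $Y\le F$ is \emph{loud} if $\tau_s\le T$. It is \emph{quiet} if $\tau_s>T$ and $\tau_1\le g$. By~\eqref{eq:first} and Lemma~\ref{lem:sparse},
\begin{equation}\label{eq:dichotomy}
\Pr[\text{loud}]+\Pr[\text{quiet}]\ge0.94 .
\end{equation}

\subsection{Poisson Arrivals}

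Consider an adversary that injects a $\mathrm{Poisson}(r_t)$ number of devices in each round $t\in[n]$, where the rate $r_t$ is a function of the outcomes of earlier rounds. A round is \emph{open} if it is not a collision. The \emph{history} records the outcomes and the messages of the successes.

A \emph{type} is a pair consisting of an arrival round and a tape. The \emph{mass} of a set $B$ of types is $\sum_u r_u\Pr_\sigma[(u,\sigma)\in B]$, where $\sigma$ is a random tape. The history determines how a device of any given type would behave until it transmits in an open round. Let $B_t$ be the set of types that would transmit in round $t$ without having transmitted in an earlier open round, and let $\lambda_t$ be its mass. Both are determined by the history before round $t$.

A device that transmits in an open round succeeds and leaves. Hence the transmitters in round $t$ are exactly the devices whose types lie in $B_t$.

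For $0<\eta<1$, call a success in round $t$ \emph{$\eta$-sharp} if $\lambda_t<\eta$. Let $W_\eta$ be the word of length $n$ that marks each round as a collision, an empty round, an $\eta$-sharp success, or another success. Write $H(\cdot)$ for entropy in nats, and let
\[
\phi(x)=\Pr[\mathrm{Poisson}(x)\ge2]=1-(1+x)e^{-x}.
\]
The next lemma adapts ideas from the capacity bounds of Pippenger~\cite{Pip81} and Molle~\cite{Mol82}. It uses the Harris inequality for Poisson processes~\cite[Theorem~20.4]{LP17}: two events that are both preserved by adding points are nonnegatively correlated.

\begin{lemma}[The cost of isolating a device]\label{lem:poisson}
The following hold.
\begin{enumerate}
\item[(a)] Given the history before round $t$, this round is a collision with probability at least $\phi(\lambda_t)$.
\item[(b)] The expected number of $\eta$-sharp successes is at most $H(W_\eta)/\ln(1/\eta)$.
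\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix a history of the first $t-1$ rounds. It fixes $r_1,\ldots,r_t$ and $B_1,\ldots,B_t$, so we may regard the arrivals as a Poisson process of types with these rates. The history occurs if and only if, for each $u<t$, the set $B_u$ contains no point, exactly one point sending the recorded message, or at least two points, according to the outcome of round $u$.

Let $D$ be the union of the sets $B_u$ over the open rounds $u<t$. Condition on the history and on the points in $D$. Outside $D$ we then have a Poisson process conditioned only on the collisions, and this event is preserved by adding points. Since $B_t\cap D=\emptyset$, the Harris inequality shows that $B_t$ has at least two points with probability at least $\phi(\lambda_t)$.

(b) Fix a word $w$ with $k(w)$ sharp successes. It fixes all the rates. Go through the rounds in order, building a history whose outcomes are those in $w$. At a round marked as a collision, inspect nothing. At a round $u$ marked as open, inspect the points in $B_u$. Reject if these points or the value $\lambda_u$ disagree with the mark, and otherwise record the message, if any.

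If $W_\eta=w$, this procedure never rejects. Each inspected set is disjoint from the earlier ones, so its number of points is Poisson with mean $\lambda_u$ given the earlier inspections. Hence each sharp mark is passed with conditional probability at most $\eta$. We get $\Pr[W_\eta=w]\le\eta^{k(w)}$, and so $H(W_\eta)\ge\Ex[k(W_\eta)]\ln(1/\eta)$.
\end{proof}

\subsection{Many Transmissions Clog the Channel}

\begin{lemma}[Loud tapes are not too common]\label{lem:loud}
$\Pr[\mathrm{loud}]\le1/2$.
\end{lemma}
\begin{proof}
Suppose not. We construct an adversary that produces $n/2$ collisions with about $n/(5g)$ devices. By~\eqref{eq:first}, there is an integer $0\le G<g$ with $\Pr[\tau_1=G+1]\ge1/(2g)$. To avoid boundary cases, we treat round $0$ as a success that nobody hears.

\paragraph{The adversary.}
The rate is always at least $\epsilon$. The \emph{base mass} of a set of types is its mass when all rates equal $\epsilon$. For $T\le t\le n$, let $D_t$ be the set of types with a loud tape whose silent schedule transmits in round $t$ at an age at most $T$. The base mass of $D_t$ is at least $\epsilon s/2\ge2\lambda$.

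An open round \emph{touches} a loud type if the silent schedule of that type is non-idle in that round at an age at most $T$. A round $t\in[n]$ is \emph{weak} if $t<T$, or if the types in $D_t$ touched by open rounds before $t-G$ have base mass more than $\lambda$.

The adversary \emph{floods} round $u$ if $u+G$ is weak or if $[u-G,u)$ contains an open round. It can decide this before round $u$. It sets $r_u=\epsilon+2g\lambda$ in flooded rounds and $r_u=\epsilon$ otherwise.

\paragraph{Guarded rounds.}
Call round $t\in[n]$ \emph{guarded} if $\lambda_t\ge\lambda$, and call it an \emph{accident} if it is guarded and open. We make three observations.
\begin{enumerate}
\item[(i)] \emph{If $t-G$ is flooded and $[t-G,t)$ contains no success, then $t$ is guarded.} All types that arrive in round $t-G$ with $\tau_1=G+1$ lie in $B_t$, and their mass is at least $\lambda$.
\item[(ii)] \emph{If $[t-G,t)$ contains no open round, then $t$ is guarded.} Here $t>G$, since round $0$ is open. If $t$ is weak, apply (i). Otherwise the types in $D_t$ not touched by any round before $t$ have base mass at least $\lambda$, and they all lie in $B_t$.
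\item[(iii)] \emph{If $t$ is open and $[t-G,t)$ contains no success, then $[t-G,t]$ contains an accident.} Again $t>G$. If $t-G$ is flooded, apply (i). Otherwise $[t-2G,t-G)$ contains no open round, so (ii) applies to the first open round in $[t-G,t]$.
\end{enumerate}

Let $\delta=1-\phi(\lambda)\le F^{-18}$ and $\Delta=n/F^9\ge1$. By Lemma~\ref{lem:poisson}(a), the expected number of accidents is at most $\delta n\le\Delta$. Let $V$ be the expected number of open rounds in $[0,n]$. Let $N_j$ be the expected number of successes $u\in[0,n-j]$ such that none of $u+1,\ldots,u+j$ is a success. In particular, $N_0$ is the expected number of successes.

By (iii), every open round lies at most $G$ rounds after a success or an accident. Also by (iii), if two consecutive successes $u<t$ satisfy $t-u>G$, then $(u,t]$ contains an accident. Therefore
\begin{equation}\label{eq:open}
V\le g(N_0+\Delta)\qquad\text{and}\qquad N_G\le\Delta+1 .
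\end{equation}

\paragraph{Chains of successes are short.}
We bound $H(W_\eta)$ by the chain rule. If $[t-G,t)$ contains no open round, then by (ii) round $t$ is open with conditional probability at most $\delta$. Its mark then has conditional entropy at most $\delta\ln(3e/\delta)\le F^{-9}$. The expected number of other rounds is at most $gV$, and each contributes at most $\ln4<2$. Hence, for every $\eta$,
\[
H(W_\eta)\le\Delta+2gV\le3g^2(N_0+\Delta).
\]

Fix $j<G$, and consider the rounds $t\in[n]$ such that the last success before $t$ is $t-j-1$. This property is determined before round $t$, and the expected number of such rounds is at least $N_j-1$. In expectation, $N_{j+1}$ of them are not successes. By Lemma~\ref{lem:poisson}(a), in expectation at most $N_{j+1}/\phi(\eta)$ of them have $\lambda_t\ge\eta$. All the others are $\eta$-sharp successes. Lemma~\ref{lem:poisson}(b) gives
\begin{equation}\label{eq:chain}
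N_j\le1+\frac{2}{\phi(\eta)}N_{j+1}+\frac{3g^2}{\ln(1/\eta)}(N_0+\Delta)\qquad\text{for all }0<\eta<1 .
\end{equation}

We claim that for each $j\le G$ and each $\theta>0$, there is a constant $K$, depending only on $g$ and $\theta$, with $N_j\le\theta N_0+K\Delta$. For $j=G$ this follows from~\eqref{eq:open}. For $j<G$, choose $\eta$ with $3g^2/\ln(1/\eta)\le\theta/2$. Then substitute into~\eqref{eq:chain} the claim for $j+1$, with $\theta\phi(\eta)/4$ in place of $\theta$. This proves the claim by downward induction. Taking $j=0$ and $\theta=1/2$ gives $N_0=O(\Delta)$, and so $V=O(n/F^9)$.

\paragraph{The number of devices.}
One open round touches types of base mass at most $\epsilon F$, and each loud type lies in at most $F$ of the sets $D_t$. So the expected number of weak rounds is at most $T+F^2V$. The expected number of devices is therefore at most
\[
\epsilon n+2g\lambda\bigl(T+(F^2+g)V\bigr)=\epsilon n+o(n)\le2\epsilon n .
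\]
By Markov's inequality, with probability at least $0.8$ at most $20\epsilon n=n/(5g)$ devices arrive and at least $n/2$ rounds are collisions. Every collision is an active round. This contradicts efficiency for $\lfloor n/(5g)\rfloor$ devices.
\end{proof}

\subsection{Few Transmissions Leave a Device Behind}

By~\eqref{eq:dichotomy} and Lemma~\ref{lem:loud}, $\Pr[\text{quiet}]\ge0.4$. Set $Q=F^5$ and $\rho=1/Q$.

\begin{lemma}[Twins]\label{lem:twins}
There are ages $x_1<\cdots<x_r\le T$, with $r\ge1$ and $x_1\le g$, such that the set $\mathcal N$ of quiet tapes with $(\tau_1,\ldots,\tau_r)=(x_1,\ldots,x_r)$ satisfies
\[
\Pr[\mathcal N]\ge Q^{-s}\qquad\text{and}\qquad\Pr[\tau_{r+1}=x\mid\mathcal N]<1/Q\quad\text{for all }x\in[T].
\]
\end{lemma}
\begin{proof}
Condition on the tape being quiet, and let $x_1$ be the most likely value of $\tau_1$. It has probability at least $1/g\ge1/Q$. As long as some age in $[T]$ has conditional probability at least $1/Q$ of being the next transmission, append that age and condition on it. A quiet tape transmits at fewer than $s$ ages in $[T]$, so the process stops with $r<s$. Then $\Pr[\mathcal N]\ge0.4Q^{-r}\ge Q^{-s}$.
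\end{proof}

\paragraph{Light traffic.}
Each round in $[3T]$ has a \emph{single site} and a \emph{pair site}. Each site is occupied independently with probability $\rho$. An occupied single site injects one device, and an occupied pair site injects two. Let $\mathcal P_0$ be the distribution of the contents of all sites, including the tapes. These contents determine the execution.

The expected number of devices is $9\rho T$, and with probability $1-o(1)$ there are at most $10\rho T$. By efficiency, with probability at least $0.98$,
\begin{equation}\label{eq:light}
\text{the time is less than $T/2$ and the total energy is at most $\rho TF$.}
\end{equation}

\paragraph{A trap.}
Choose $t$ uniformly from $\{g+1,\ldots,g+T\}$. Put a \emph{victim} in the single site of round $t$, with a tape $\sigma$ conditioned on being quiet. Let $S(\sigma)$ be the set of ages at most $T-g$ at which its silent schedule transmits. For each $x\in S(\sigma)$, put two \emph{twins} in the pair site of round $t+x-x_1\in[3T]$. All twins have independent tapes conditioned on $\mathcal N$. The first scheduled transmission of this pair falls in the round in which the victim has age $x$.

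Let $\mathcal P_1$ be the distribution obtained by sampling from $\mathcal P_0$ and then overwriting these sites with an independent trap.

\begin{lemma}[The trap works]\label{lem:trap}
Under $\mathcal P_1$, the time is at least $T/2$ with probability at least $0.97$.
\end{lemma}
\begin{proof}
We follow the execution until the victim has age $T-g$. Up to then, all members of the trap have age at most $T$. There are fewer than $2s$ members. The \emph{scheduled rounds} of a member are the at most $F$ rounds in which its silent schedule is non-idle at an age at most $T$. If a twin has $\tau_{r+1}\le T$, its \emph{exit round} is the round in which it has age $\tau_{r+1}$.

Call the trap \emph{sound} if no exit round of a twin is a scheduled round of another member. Fix a twin, and condition on $t$ and on all other tapes. By Lemma~\ref{lem:twins}, its exit round equals any given round with probability less than $1/Q$. So the trap is sound except with probability $4s^2F/Q=o(1)$.

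Run a sound trap on its own. We claim that the victim follows its silent schedule, and that each twin follows its silent schedule until it leaves in its exit round. This holds by induction on the rounds. In an exit round, the exiting twin is the only non-idle device. In any other round, a transmitting twin collides with its sibling, and a transmitting victim collides with a pair, so all feedback is silence. In particular, the victim's packet is not delivered.

Now consider the execution of the sample from $\mathcal P_0$ on its own, and suppose it satisfies~\eqref{eq:light}. Then at most $\rho TF$ rounds contain a non-idle device. Since $t$ is uniform over $T$ values, the probability that one of them is a scheduled round of the trap is at most $2sF\cdot\rho F=o(1)$. The probability that the trap overwrites an occupied site is at most $s\rho=o(1)$. If neither happens, the two groups of devices are never non-idle in the same round, and each group behaves as it does on its own. The victim then stays for $T-g\ge T/2$ rounds.
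\end{proof}

A standard second moment calculation shows that traps already occur in light traffic, unless $F$ is large.

\begin{lemma}[The trap is hard to notice]\label{lem:tv}
Let $K=Q^{2s+1}$. The total variation distance between $\mathcal P_0$ and $\mathcal P_1$ is at most $\frac12\sqrt{(s^2+1)K^s/T}$.
\end{lemma}
\begin{proof}
The density of $\mathcal P_1$ with respect to $\mathcal P_0$ is $L=\frac1T\sum_tL_t$. Here $L_t=0$ unless the single site of round $t$ holds a quiet tape $\sigma$, and in that case
\[
L_t=\frac1{\rho\Pr[\text{quiet}]}\prod_{x\in S(\sigma)}
\frac{\mathbf 1[\text{the pair site of round $t+x-x_1$ holds two tapes in $\mathcal N$}]}{\rho\Pr[\mathcal N]^2}.
\]
All expectations below are under $\mathcal P_0$. We have $\Ex L_t=1$. There are at most $s$ factors, each at most $K$, so $\Ex L_t^2\le K^s$.

Each factor that belongs to a pair site has mean $1$ and second moment at most $K$, and different sites are independent. Hence, for $t\ne t'$ and independent quiet tapes $\sigma,\sigma'$,
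\[
\Ex[L_tL_{t'}]\le1+K^s\Pr\bigl[(t+S(\sigma))\cap(t'+S(\sigma'))\ne\emptyset\bigr].
\]
For fixed $t,\sigma,\sigma'$, the intersection is nonempty for at most $s^2$ values of $t'$. Thus $\Ex(L-1)^2\le(s^2+1)K^s/T$. The distance equals $\frac12\Ex|L-1|$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
By~\eqref{eq:light} and Lemma~\ref{lem:trap}, the distance between $\mathcal P_0$ and $\mathcal P_1$ is at least $0.95$. Lemma~\ref{lem:tv} then gives $T\le(s^2+1)F^{5s(2s+1)}$. Since $s=O(\log F)$, we obtain $\log n=O(\log^3F)$, as required.
\end{proof}

\section{Serving Devices in a Session}\label{sec:session}

We turn to the algorithm. It uses three constants: a large integer $C\ge128$, which controls the failure probability, the number $\beta=1/(32C\ln(100C))$, and an even integer $\Lambda\ge10^6/\beta$.

A device is \emph{waiting} from its arrival until it is \emph{admitted} to a session. This section describes what happens after admission. The ingredients are known: a leader that keeps newcomers silent~\cite{DS17}, the simulation of collision detection by an echo~\cite{KP04}, tree splitting~\cite{Cap79,TM78} with a distributed queue~\cite{XC93}, and election by coin flips. We combine them so that no device has to lead for long.

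\paragraph{Turns.}
A session is a sequence of consecutive \emph{turns} of $\Lambda$ rounds each. At any time it has one \emph{coordinator}, a device that has delivered its packet. It also has a first-in first-out queue of \emph{groups} of devices, and at most one running \emph{election}.

In each of the first $\Lambda-6$ rounds of a turn, the coordinator transmits an \emph{announcement}. This states the position within the turn, the length of the queue, and whether an election is running. Any seven consecutive rounds of a session contain an announcement.

A waiting device is admitted in one of two ways. If it transmits successfully, it opens a session with an empty queue and becomes the coordinator. Its message consists of its packet and the first announcement. If instead it hears an announcement, it becomes a \emph{recruit} of the current turn.

A waiting device will transmit only after being non-idle in the seven preceding rounds. If a session were in progress, it would have heard an announcement in those rounds and been admitted. So waiting devices never disturb a session.

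\paragraph{Queries and splits.}
A \emph{query} of a set $S$ of devices takes two rounds. In the first, the members of $S$ transmit their packets. If this is a success, the transmitter becomes the coordinator and the old coordinator halts. Otherwise, in the second round, the members of $S$ and the coordinator all transmit, which is a success exactly when $S=\emptyset$. Every non-idle device thus learns $\min\{|S|,2\}$.

To \emph{split} a set with at least two members, append two \emph{sibling} groups to the queue and let each member join one of them uniformly at random.

The last six rounds of a turn hold three queries.
\begin{enumerate}
\item Remove the first group $S$ from the queue, taking $S=\emptyset$ if there is none, and query it. If $|S|\ge2$, split $S$. If $|S|\ge2$ and no election is running, also start an election whose \emph{candidates} are the members of $S$.
\item Query the set of recruits of this turn. If it has at least two members, split it.
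\item Each candidate flips a fair coin. Query the set of candidates with heads. If it has at least two members, the candidates with tails stop being candidates.
\end{enumerate}
Every delivery ends the running election, if there is one. A device that delivers in step~3 leaves its group. The session ends, and its coordinator halts, after the first turn that has no admission and leaves the queue empty. By then all devices admitted to the session have delivered.

The coordinator and the candidates are always awake. A recruit is awake for the rest of its turn. A member of a group is awake in the turn in which the group is removed from the queue. It can compute this turn when it joins the group, since one group is removed per turn.

\begin{lemma}[The cost of sessions]\label{lem:session}
The queue always has length $O(n)$. For every $k\ge0$, with probability $1-O(2^{-k})$, all sessions together last $O(n+k)$ rounds and every device spends $O(\log n+k)$ energy after its admission.
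\end{lemma}
\begin{proof}
A device leaves a queued group only by winning an election. Candidates enter new groups when their election starts, so this election was already running at the end of the step that created the group. Only one election runs at a time. Hence two siblings together lose at most one member while they are in the queue, and one of them is nonempty when it is removed. This also bounds the length of the queue by $2n+1$.

\emph{Time.} Given the past, a split produces two nonempty groups with probability at least $1/2$. A set of $m$ recruits gives rise to at most $m-1$ such splits, so there are fewer than $n$ in all. Hence there are $O(n+k)$ splits with probability $1-O(2^{-k})$. A turn that removes no group either opens a session or follows a turn with an admission. There are at most $2n$ such turns.

\emph{Energy of members and candidates.} Let $\ell$ be a sufficiently large multiple of $\log n+k$. A device that takes part in $\ell+1$ splits stays together with some other device in the first $\ell$ of them. The probability that this happens to any device is at most $n^22^{-\ell}$. If it does not, each device is a candidate in at most $\ell$ elections.

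Each execution of step~3 ends a given candidacy with probability at least $1/4$. Indeed, a sole candidate only needs heads. Otherwise it suffices that the candidate gets tails and one fixed rival gets heads. There are at most $n$ elections, since each ends with a delivery. So with probability $1-O(2^{-k})$, every device is a candidate in $O(\ell)$ turns in total, and every election ends within $\ell$ turns.

\emph{Energy of coordinators.} Consider consecutive turns of a session in which there is no delivery. A turn with no delivery that leaves the queue empty has no admission, so it ends the session. Hence each of these turns, except possibly the first, removes a group. Any three consecutive groups include two siblings, so one of the first four turns removes a nonempty group. As there is no delivery, this group has at least two members, and an election is then running. So there are at most $\ell+4$ such turns, and each coordinator serves for $O(\ell)$ rounds.
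\end{proof}

\section{Constant Throughput with Logarithmic Energy}\label{sec:alg}

A waiting device follows two rules.
\begin{description}
\item[Probes:] At age $a$, it starts a \emph{probe} with probability $w(a)=C/(a+2C)\le1/2$, using fresh randomness. A probe started in round $t$ consists of listening in rounds $t,\ldots,t+6$ and transmitting in round $t+7$.
\item[Checkpoints:] At each age that is a power of two, it listens for seven consecutive rounds.
\end{description}
Probes and checkpoints may overlap, and transmitting takes precedence over listening. All of them are cancelled on admission.

If exactly one device starts a probe in round $t$, then it is admitted by round $t+7$. For if it hears no announcement, then no session continues into round $t+7$, and it is the only transmitter in that round.

By Lemma~\ref{lem:session}, the main task is to bound the number of rounds in which some device is waiting. We call a device waiting in a round if it is waiting at the start of that round. The \emph{past} at round $t$ includes the arrivals of round $t$, but not its coin flips.

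\subsection{Contention and Crowded Rounds}

The \emph{contention} $X(t)$ is the sum of the probe probabilities of the devices waiting in round $t$. Round $t$ is \emph{crowded} if, for some integer $\ell\ge1$, more than $\beta\ell$ of these devices have age at most $\ell$. We call such an $\ell$ a \emph{witness}. In a round that is not crowded, summation by parts shows that
\begin{equation}\label{eq:young}
\text{the devices of age at most $\ell$ contribute at most $C\beta(1+\ln\ell)$ to the contention.}
\end{equation}

Any finite set of crowded rounds can be covered by disjoint intervals $(t-\ell,t]$, where $t$ is in the set and $\ell$ is a witness for $t$. To find them, repeatedly take the last uncovered round. More than $\beta\ell$ devices arrive in each such interval. In particular, there are at most $n/\beta$ crowded rounds.

\begin{lemma}[A long wait means few admissions]\label{lem:admit}
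Let $a\ge\Lambda$ be a power of two. If a device $v$ waits for at least $2a$ rounds, then at most $16a/\Lambda$ devices are admitted during its first $a$ rounds.
\end{lemma}
\begin{proof}
The device $v$ hears no announcement at ages $a,\ldots,a+6$. So every session that has begun by age $a$ ends before age $a+6$. All the devices in question therefore deliver during the first $a+6$ rounds of $v$. These rounds meet at most $(a+6)/\Lambda+2\le4a/\Lambda$ turns, and a turn contains at most four deliveries.
\end{proof}

Next we show that contention in uncrowded rounds causes admissions, at a rate that does not depend on $\Lambda$. Let $t$ be an uncrowded round with $X=X(t)\ge\beta$, and let $M=\lceil e^{2X}\rceil$. The \emph{trial} at $t$ consists of the rounds $t,\ldots,t+D-1$, where $D=M+14$ if exactly one probe starts in round $t$, and $D=1$ otherwise. Its \emph{gain} $Z$ is the minimum of $M$ and the number of admissions in these rounds.

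\begin{lemma}[Rare successes start long sessions]\label{lem:trial}
Let $\gamma=\beta/800$. Given the past at round $t$, we have $\Ex Z\ge\gamma\Ex D$.
\end{lemma}
\begin{proof}
Let $\pi$ be the probability that exactly one probe starts in round $t$. Since all probe probabilities are at most $1/2$, we have $\pi\ge Xe^{-2X}\ge\beta/M$. Hence
\[
\Ex D\le1+\pi(M+14)\le16\pi M/\beta .
\]
It suffices to show that the expected gain is at least $M/50$ when exactly one probe starts, so condition on this event. The probing device is admitted in $[t,t+7]$. If $X\le1$, then $M\le8$ and we are done. Assume $X>1$.

Call a device \emph{old} if it is waiting in round $t$ with age more than $16CM$. By~\eqref{eq:young}, the other devices contribute at most $C\beta(2X+\ln(100C))\le X/2$ to the contention. Each old device contributes at most $1/(16M)$, and its probe probability falls by a factor of at most two during the trial. So as long as the trial has had fewer than $M$ admissions, the contention is at least $(X/2-1/16)/2\ge X/5$.

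Let $U=[t+7,t+M+6]$. Call a round of $U$ \emph{lively} if a probe starts in it or if the trial has already had $M$ admissions. Given the past, each round of $U$ is lively with probability at least $1-e^{-X/5}\ge1/6$. The probability that $U$ contains $\Lambda/2$ consecutive rounds that are not lively is at most $Me^{-X\Lambda/10}\le1/100$.

Suppose there is no such run. We claim that $Z$ is at least one seventh of the number of lively rounds. This is clear if $Z=M$. Otherwise a probe starts in every lively round. Consider the session that admits the first probing device. If it ended before round $t+M+12$, then its last turn, which has no admission, would lie in $[t+1,t+M+11]$. At least $\Lambda-12\ge\Lambda/2$ consecutive announcement rounds of that turn would lie in $U$. One of them would be lively and would cause an admission, a contradiction.

So the session covers $[t+7,t+M+12]$. Every device that starts a probe in $U$ is then admitted at most six rounds later, within the trial. In particular, it starts at most seven probes in $U$. This proves the claim. The expected gain is therefore at least $(M/6-M/100)/7\ge M/50$.
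\end{proof}

Call a round \emph{$a$-hot} if it is not crowded and its contention lies in $[\beta,\frac18\ln a]$. In the next lemmas, probabilities concerning a device $v$ are conditioned on the past at its arrival.

\begin{lemma}[Few hot rounds]\label{lem:hot}
Let $a\ge\Lambda$ be a power of two. The probability that $v$ waits for at least $4a$ rounds and at least $a/8$ of its first $a$ rounds are $a$-hot is $e^{-\Omega(\sqrt a)}$.
\end{lemma}
\begin{proof}
Go through the first $a$ rounds of $v$, and start a trial at each $a$-hot round that is not part of an earlier trial. There are at most $a$ trials. Their lengths $D_i$ and gains $Z_i$ are at most $a^{1/4}+15$, so they all end within the first $2a$ rounds of $v$. By Lemma~\ref{lem:trial}, the partial sums of $Z_i-\gamma D_i$ form a submartingale.

On the event in the lemma, $\sum_iD_i\ge a/8$. Lemma~\ref{lem:admit}, applied with $2a$, gives $\sum_iZ_i\le32a/\Lambda\le\gamma a/16$. So the submartingale ends at a value of at most $-\gamma a/16$. By Azuma's inequality, this has probability $e^{-\Omega(\sqrt a)}$.
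\end{proof}

\begin{lemma}[Crowds leave contention behind]\label{lem:persist}
Let $a\ge\Lambda$ be a power of two. Suppose $v$ waits for at least $4a$ rounds and at least $a/4$ of its first $a$ rounds are crowded. Then the contention is at least $\beta$ whenever the age of $v$ is in $(a,2a]$.
\end{lemma}
\begin{proof}
There is an $\ell\ge a$ and a set of at least $\beta\ell/4$ devices, each of which is waiting with age at most $\ell$ in one of the first $a$ rounds of $v$. If one of the crowded rounds has a witness $\ell\ge a$, use that witness. Otherwise take $\ell=a$ and use the covering by disjoint intervals.

By Lemma~\ref{lem:admit}, at most $32a/\Lambda\le\beta\ell/8$ of these devices are admitted in the first $2a$ rounds of $v$. The others are waiting whenever the age of $v$ is in $(a,2a]$, and their own ages are then at most $3\ell$. They contribute at least $\frac{\beta\ell}8\cdot\frac C{4\ell}\ge\beta$.
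\end{proof}

For a power of two $A$, call a device \emph{$A$-unlucky} if it waits for at least $4A$ rounds, fewer than $A/4$ of its first $A$ rounds are crowded, and no device of age more than $16A$ is waiting in any of those $A$ rounds.

\begin{lemma}[Unlucky devices are rare]\label{lem:unlucky}
A device $v$ is $A$-unlucky with probability $O(A^{-C/32})$.
\end{lemma}
\begin{proof}
We may assume that $A$ is large. A \emph{scale} is a power of two in $[\sqrt A,A]$. Except with probability $e^{-\Omega(A^{1/4})}$, the event of Lemma~\ref{lem:hot} occurs at no scale. Assume this, and assume that $v$ is $A$-unlucky.

By~\eqref{eq:young}, each uncrowded round among the first $A$ rounds of $v$ has contention at most $C\beta(1+\ln(16A))\le\frac18\ln\sqrt A$. So, for each scale $a$, fewer than $a/8$ of the first $a$ rounds are uncrowded with contention at least $\beta$.

We claim that for each scale $a$, fewer than $a/4$ of the first $a$ rounds are crowded. This holds for $a=A$. If it fails for some $a<A$, then by Lemma~\ref{lem:persist} all rounds at ages in $(a,2a]$ have contention at least $\beta$. Fewer than $2a/8$ of them are uncrowded, so the claim also fails for $2a$. The claim follows by downward induction.

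Consequently, for each scale $a<A$, at least $a-2a/4-2a/8=a/4$ rounds at ages in $(a,2a]$ have contention less than $\beta$. In each of them, $v$ is the only device to start a probe with conditional probability at least $(1-\beta)w(2a)\ge C/(4a)$. Over all scales, these conditional probabilities sum to at least $x=\frac C{16}\lfloor\frac12\log_2A\rfloor$. Yet none of these events occurs, since $v$ would be admitted within seven more rounds. For any adapted sequence of events, the probability that none occurs while their conditional probabilities sum to at least $x$ is at most $e^{-x}$. Here $e^{-x}=O(A^{-C/32})$.
\end{proof}

\subsection{Time and Energy}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A waiting device of age $a$ is the only one to start a probe with probability at least $2^{-n}w(a)$. Since $\sum_aw(a)=\infty$, every device is admitted with probability one. By Lemma~\ref{lem:session}, every packet is then delivered with probability one.

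\paragraph{Expected time.}
The \emph{waiting interval} of a device consists of the rounds in which it is waiting. Call a waiting interval \emph{dominant} if it meets no waiting interval of more than twice its length. Starting from any waiting interval, repeatedly move to an intersecting one of more than twice the length, until a dominant interval $I$ is reached. The earlier intervals have total length less than $|I|$, so they lie within distance $|I|$ of $I$. Hence the union of all waiting intervals is at most three times as large as the union of the dominant ones.

Dominant intervals of length less than $4$ cover at most $3n$ rounds. Consider one whose length is in $[4A,8A)$, where $A$ is a power of two. Every device that waits during it has age at most $16A$. So either its device is $A$-unlucky, or at least a $1/32$ fraction of its rounds are crowded. The intervals of the second kind have a subfamily with the same union that covers no round more than twice. They therefore cover at most $64n/\beta$ rounds.

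Let $U_A$ be the number of rounds that are among the first $8A$ rounds of some $A$-unlucky device. We have shown that the number of rounds with a waiting device is at most
\begin{equation}\label{eq:time}
3\Bigl(3n+64n/\beta+\sum_AU_A\Bigr).
\end{equation}
By Lemma~\ref{lem:unlucky}, $\Ex U_A=O(nA^{1-C/32})$, so~\eqref{eq:time} has expectation $O(n)$. Every other active round belongs to a session. By Lemma~\ref{lem:session}, the expected time is $O(n)$.

\paragraph{Time with high probability.}
With probability $1-O(n^{1-C/64})$, no device is $A$-unlucky for any $A>\sqrt n$. Fix $A\le\sqrt n$ and cut the rounds into blocks of length $A$. At most $n/A^2$ blocks have more than $A^2$ arrivals. Call a block \emph{bad} if one of its first $A^2$ arrivals is $A$-unlucky.

Given the past at its first arrival, a block is bad with probability $O(A^{2-C/32})=O(A^{-2})$. Whether it is bad is decided within the next four blocks. At most $n$ blocks have an arrival. Applying a Chernoff bound to each residue class of blocks modulo $5$, we see that there are $O(n/A^2+\log n)$ bad blocks with probability $1-n^{-C}$. In that case $U_A=O(n/A+A\log n)$. The sum over all powers of two $A\le\sqrt n$ is $O(n)$. Together with~\eqref{eq:time} and Lemma~\ref{lem:session}, this gives time $O(n)$ with probability $1-O(n^{1-C/64})$.

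\paragraph{Energy.}
Let $k\ge0$. By Markov's inequality, with probability $1-O(2^{-k})$ no device waits for more than $2^kn$ rounds. Up to that age a device has $O(\log n+k)$ checkpoints, and its probe probabilities sum to $O(\log n+k)$. By a Chernoff bound and a union bound, with probability $1-O(2^{-k})$ every device spends $O(\log n+k)$ energy while waiting. Lemma~\ref{lem:session} gives the same bound after admission.

This holds for every $k$. So the maximum energy is $O(\log n)$ in expectation and, taking $k=\Theta(\log n)$, with probability $1-1/\poly(n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGKY24}
M.~A. Bender, J.~T. Fineman, S.~Gilbert, J.~Kuszmaul, and M.~Young.
Fully energy-efficient randomized backoff: Slow feedback loops yield fast contention resolution.
In \emph{PODC}, 2024. arXiv:2302.07751.

\bibitem{BKKP20}
M.~A. Bender, T.~Kopelowitz, W.~Kuszmaul, and S.~Pettie.
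Contention resolution without collision detection.
In \emph{STOC}, 2020. arXiv:2004.08039.

\bibitem{BKPY16}
M.~A. Bender, T.~Kopelowitz, S.~Pettie, and M.~Young.
Contention resolution with log-logstar channel accesses.
In \emph{STOC}, 2016.

\bibitem{Cap79}
J.~Capetanakis.
Tree algorithms for packet broadcast channels.
\emph{IEEE Transactions on Information Theory}, 25(5), 1979.

\bibitem{CJ22}
Y.-J. Chang and S.~Jiang.
The energy complexity of Las Vegas leader election.
arXiv:2205.08642, 2022.

\bibitem{CKPWZ19}
Y.-J. Chang, T.~Kopelowitz, S.~Pettie, R.~Wang, and W.~Zhan.
Exponential separations in the energy complexity of leader election.
\emph{ACM Transactions on Algorithms}, 15(4), 2019.

\bibitem{CJZ21}
H.~Chen, Y.~Jiang, and C.~Zheng.
Tight trade-off in contention resolution without collision detection.
In \emph{PODC}, 2021. arXiv:2102.09716.

\bibitem{DKS22}
G.~De Marco, D.~R. Kowalski, and G.~Stachowiak.
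Contention resolution without collision detection: Constant throughput and logarithmic energy.
In \emph{DISC}, LIPIcs 246, 17:1--17:21, 2022.

\bibitem{DS17}
G.~De Marco and G.~Stachowiak.
Asynchronous shared channel.
In \emph{PODC}, 2017. Extended version with D.~R. Kowalski: arXiv:2209.14140.

\bibitem{KP04}
D.~R. Kowalski and A.~Pelc.
Time of deterministic broadcasting in radio networks with local knowledge.
\emph{SIAM Journal on Computing}, 33(4), 2004.

\bibitem{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{Semi}
Listening efficient contention resolution for semi-batch arrivals without collision detection.
As cited in L.~A. Goldberg and J.~Lapinskas, The instability of all backoff protocols, arXiv:2602.21315, 2026.

\bibitem{Mol82}
M.~L. Molle.
On the capacity of infinite population multiple access protocols.
\emph{IEEE Transactions on Information Theory}, 28(3), 1982.

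\bibitem{Pip81}
N.~Pippenger.
Bounds on the performance of protocols for a multiple-access broadcast channel.
\emph{IEEE Transactions on Information Theory}, 27(2), 1981.

\bibitem{TM78}
B.~S. Tsybakov and V.~A. Mikhailov.
Free synchronous packet access in a broadcast channel with feedback.
\emph{Problems of Information Transmission}, 14(4), 1978.

\bibitem{XC93}
W.~Xu and G.~Campbell.
A distributed queueing random access protocol for a broadcast channel.
In \emph{SIGCOMM}, 1993.

\end{thebibliography}

\end{document}
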